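# The perturbation $\phi_{1,2}$ of the minimal models $M(p,p')$ and a trinomial Bailey chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkovich, McCoy and Pearce used the trinomial analogue of Bailey's lemma to find fermionic character formulas for the perturbations $\phi_{2,1}$ and $\phi_{1,5}$. We treat the remaining integrable perturbation, $\phi_{1,2}$. We show that the lemma extends to a chain with manifestly positive kernels, one of which is governed by $E_8$. This gives a fermionic $\phi_{1,2}$ representation of the lowest character of every model $M(p,p')$ with $3\le p<p'$. The corresponding polynomials are written as quasi-particle sums in which a single variable carries a sign. For $M(3,4)$ and $M(4,5)$ we remove this sign, and so prove two conjectures of Warnaar and the $E_7$ polynomial identity conjectured by Warnaar and Pearce.

## 1. Introduction

Zamolodchikov's counting argument [1] singles out four integrable perturbations of the minimal models: $\phi_{1,3}$, $\phi_{2,1}$, $\phi_{1,5}$ and $\phi_{1,2}$. Kedem, Klassen, McCoy and Melzer [2] proposed that different integrable perturbations give different fermionic representations of the characters. For $\phi_{1,3}$ these are known for all models [3].

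For $\phi_{2,1}$ with $p'<2p$ and $\phi_{1,5}$ with $2p<p'<3p$ they were found by Berkovich, McCoy and Pearce [4], using the trinomial Bailey lemma of Andrews and Berkovich [5]. Most of the polynomial identities of [4] were conjectures. Many were later proven by Berkovich and McCoy [6] and by Warnaar [7,8]. The $\phi_{1,5}$ polynomials with $p'>3p$ follow from [7, Prop. 4.1] by $q\to1/q$.

These results concern the character of lowest conformal dimension,

$$\chi^{(p,p')}_{r,s}={1\over(q)_\infty}\sum_{j\in\mathbb Z}\Big(q^{j(pp'j+1)}-q^{(pj+r)(p'j+s)}\Big),\qquad p'r-ps=1,\quad 0<r<p. \tag{1.1}$$

Exchanging $p$ and $p'$ in the $\phi_{2,1}$ polynomial of [4] gives

$$X(L,p,p')=\sum_{j\in\mathbb Z}\Big(q^{j(pp'j+1)}\binom{L}{2p'j}_2-q^{(pj+r)(p'j+s)}\binom{L}{2p'j+2s}_2\Big), \tag{1.2}$$

with the $q$-trinomials defined in sec. 2. For $p'=p+1$, polynomials of this form are configuration sums of the dilute $A_p$ models in regime 2 [9,11], which realize $\phi_{1,2}$. Extrapolating as in [4], we call (1.2) the $\phi_{1,2}$ polynomial of $M(p,p')$.

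Much less is known about this case. Warnaar and Pearce proved an $E_8$ formula for $X(L,3,4)$ [10], and conjectured $E_7$ and $E_6$ analogues for $M(4,5)$ and $M(6,7)$ [11]. Warnaar conjectured doubly bounded refinements of all three [12]. Thermodynamic Bethe Ansatz (TBA) equations for the unitary series were proposed in [13] and studied on the lattice by Suzuki [14], who also reports a fermionic formula for $M(5,6)$. We know of no $\phi_{1,2}$ formula for general $p$ and $p'$, even in the unitary series, and of no proof of these conjectures.

In this paper we prove the following.

1. The trinomial Bailey lemma can be iterated with manifestly positive kernels, (2.4) and (2.5).
2. For all coprime $3\le p<p'$, the character (1.1) has the manifestly positive $\phi_{1,2}$ representation (5.4).
3. For the same models, $X(L,p,p')$ is the quasi-particle sum (5.7), in which one variable carries a sign.
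4. The first two conjectures of [12] and the $E_7$ conjecture of [11] are true.

In sec. 2 we state the chain, and in sec. 3 we apply it to $M(p,p+1)$. In sec. 4 we develop the operator method that proves it. The general model is treated in sec. 5, and $M(3,4)$ and $M(4,5)$ in sec. 6. Sec. 7 discusses what remains open. Two computations are left to the appendices.

## 2. The trinomial Bailey chain

Let $0<|q|<1$ and $(a)_n=\prod_{j=0}^{n-1}(1-aq^j)$. Put ${x\brack n}=(q)_x/((q)_n(q)_{x-n})$ for integers $0\le n\le x$, and zero otherwise. For a vector we write $(q)_{\bf n}=\prod_i(q)_{n_i}$. Summation variables are nonnegative integers unless stated otherwise. The $q$-trinomials of Andrews and Baxter [15] are

$$\binom La_2=\sum_kq^{k(k+a)}{L\brack k}{L-k\brack k+a},\qquad T_0(L,a)=q^{(L^2-a^2)/2}\binom La_2\Big|_{q\to1/q}. \tag{2.1}$$

We call $(\alpha,\beta)$ a **$T$-pair** or a **round pair** if, respectively,

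$$\beta_N=\sum_a\alpha_a{T_0(N,a)\over(q)_N}\qquad\text{or}\qquad\beta_N=\sum_a{\alpha_a\over(q)_N}\binom Na_2. \tag{2.2}$$

The case of the trinomial Bailey lemma used in [4] says that every $T$-pair satisfies

$$\sum_Nq^{N^2/2}\beta_N={1\over(q)_\infty}\sum_aq^{a^2/2}\alpha_a. \tag{2.3}$$

To reach (1.1) for $\phi_{1,2}$ one needs a pair supported on $a\equiv0,\pm r\pmod p$, with $\alpha_a$ of order $q^{(p'/p-1/2)a^2}$. The general identities of [7,16] provide such a pair only for $p'<p$, which is the case of $\phi_{2,1}$. We therefore need a way to raise the exponent of $\alpha_a$. The connection coefficients of [7] allow this, but they have alternating signs. The following result does it without signs.

Let $C_{E_8}$ be the Cartan matrix of $E_8$, with nodes $1,\dots,7$ in a row and node 8 attached to node 5. Put

$$\kappa=(2,3,4,5,6,4,2,3),\qquad\lambda=(0,1,2,3,4,3,2,2),$$

and define the triangular matrices

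$${\cal E}_{N,K}=\sum_{A,{\bf n}\atop K+A+\kappa\cdot{\bf n}=N}{q^{{\bf n}C_{E_8}^{-1}{\bf n}-\frac12(\kappa\cdot{\bf n})^2+(K+A)\lambda\cdot{\bf n}+\frac12(K^2+A^2)}\over(q)_{\bf n}}\,{(q^K)_A\over(q)_A}, \tag{2.4}$$

$${\cal O}_{N,K}=\sum_n{q^{\frac12K^2+n(n+K)}\over(q)_n}{N-n\brack K+n}. \tag{2.5}$$

The ratio $(q^K)_A/(q)_A$ is ${K+A-1\brack A}$ for $K\geq1$ and $\delta_{A,0}$ for $K=0$. Both kernels are therefore manifestly positive.

**Trinomial Bailey chain.** *If $(\alpha,\beta)$ is a round pair, then $(q^{a^2/2}\alpha_a,{\cal E}\beta)$ is a $T$-pair. If $(\alpha,\beta)$ is a $T$-pair, then $(q^{a^2/2}\alpha_a,{\cal O}\beta)$ is a round pair.*

The proof is in sec. 4.3.

## 3. The $\phi_{1,2}$ perturbation of $M(p,p+1)$ for $p\ge3$

We start from the identity

$$\sum_{j\in\mathbb Z}q^{j(pj+1)}\Big(\binom K{pj}_2-\binom K{pj+1}_2\Big)=Z_p(K), \tag{3.1}$$

where

$$Z_p(K)=\sum_{\nu_1,\dots,\nu_{p-2}\atop\sum k\nu_k=K}q^{\sum_{k,l}\min(k,l)\nu_k\nu_l}{\sum_{l\ge2}(l-2)\nu_l\brack\nu_1}\prod_{k=2}^{p-2}{\nu_k+2\sum_{l>k}(l-k)\nu_l\brack\nu_k}.$$

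This is a form of Schilling's identity [16] with $q\to1/q$, and it is rederived in sec. 5.1. It says that $Z_p(K)/(q)_K$ belongs to a round pair. One step of the chain followed by (2.3) multiplies $\alpha_a$ by $q^{a^2}$ and gives

$$\chi_{1,1}^{(p,p+1)}=\sum_{K,A,{\bf n}}{q^{{\bf n}C_{E_8}^{-1}{\bf n}+(K+A)(\kappa+\lambda)\cdot{\bf n}+K^2+KA+A^2}\over(q)_{\bf n}(q)_K}\,{(q^K)_A\over(q)_A}\,Z_p(K). \tag{3.2}$$

Since $Z_3(K)=\delta_{K,0}$, the case $p=3$ is the $E_8$ identity of the Ising model in a magnetic field [2,10]. Equation (3.2) extends it to the whole unitary series. For $p=4$, for example, the terms with $K>0$ add $q^6+q^7+2q^8+3q^9+\cdots$ to the Ising character, as (1.1) requires.

## 4. Refined trinomials and the quantum dilogarithm

### 4.1. Refined trinomials

We use the following polynomials from [8]:

$${\cal B}(L,M,a,b)={M+b+L-a\brack M+b}{M-b+L+a\brack M-b},$$

$${\cal T}(L,M,a,b)=\sum_{n\equiv L+a\ ({\rm mod}\,2)}q^{n^2/2}{M\brack n}{\cal B}\Big({L-n\over2},M,{a\over2},b\Big),$$

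$${\cal S}(L,M,a,b)=\sum_kq^{k(k+a)}{L+M-a-2k\brack M}{M-a+b\brack k}{M+a-b\brack k+a}.$$

They are invariant under $(a,b)\to(-a,-b)$. As $M\to\infty$, ${\cal T}$ tends to $T_0(L,a)/(q)_L$ and ${\cal S}$ tends to $\binom La_2/(q)_L$. Warnaar [8, sec. 2] proved

$$\sum_iq^{i^2/2}{L+M-i\brack L}{\cal T}(L-i,i,a,b)=q^{b^2/2}{\cal T}(L,M,a+b,b)\qquad(a,b\ge0), \tag{4.1}$$

$$\sum_iq^{i^2/2}{L+M-i\brack L}{\cal T}(i,L-i,b,a)=q^{b^2/2}{\cal S}(L,M,a+b,b)\qquad(0\le a\le b), \tag{4.2}$$

$$\sum_iq^{i^2/2}{\cal T}(i,L-i,a,b)=q^{a^2/2}\binom L{a+b}_2\qquad(a,b\ge0). \tag{4.3}$$

We also need [17, Lemma 3.1], as quoted in [8, sec. 4]. For integers $L,M\ge0$,

$$\sum_{j\in\mathbb Z}q^{j(j+1)}\big({\cal B}(L,M,j,j)-{\cal B}(L,M,j+1,j)\big)=\delta_{L,0}\delta_{M,0}. \tag{4.4}$$

### 4.2. Quasi-particles as operators

Consider formal power series over $\mathbb Q(q^{1/2})$ in two variables with $vz=qzv$. Put

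$$Y^{(N,M)}=q^{NM/2}z^Nv^M,\qquad(N,M)\wedge(N',M')=NM'-MN'.$$

Then $Y^\delta Y^\gamma=q^{-\delta\wedge\gamma/2}Y^{\delta+\gamma}$. We write $21$ for $(2,1)$, and so on. A bar denotes the anti-automorphism that inverts $q^{1/2}$ and fixes every $Y^\gamma$.

A series $U$ with constant term 1 defines the operator $\hat U\Phi=U\Phi\bar U$, and $\widehat{UV}=\hat U\hat V$. These operators are rigid:

*If $\hat U$ and $\hat V$ agree on $1$, $Y^\gamma$ and $Y^{\gamma'}$, where $\gamma\wedge\gamma'\ne0$, then $U=V$.*

Indeed, $W=V^{-1}U$ satisfies $W\bar W=1$, and hence commutes with $Y^\gamma$ and $Y^{\gamma'}$. Every monomial $Y^\delta$ of $W$ then has $\delta\wedge\gamma=\delta\wedge\gamma'=0$, so $W=1$.

For a nonzero "charge" $\delta\in\mathbb Z_{\ge0}^2$ and $y=Y^\delta$, define by Euler's expansions

$$B_\delta={1\over(y)_\infty},\qquad F_\delta=(-q^{1/2}y)_\infty .$$

Then $\bar B_\delta=(qy)_\infty$ and $\bar F_\delta=F_\delta^{-1}$. Let ${\bf B}_\delta,{\bf F}_\delta,{\bf B}'_\delta,{\bf F}'_\delta$ be the operators defined by $B_\delta,F_\delta,\bar B_\delta,\bar F_\delta$. We call them letters, and their products words.

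We have $Y^\gamma y=q^{\delta\wedge\gamma}yY^\gamma$. By the $q$-binomial theorem, each letter therefore sends $Y^\gamma$ to $\sum_nw(\mu,n)Y^{\gamma+n\delta}$. Here $\mu=\delta\wedge\gamma$ for an unprimed letter, $\mu=\gamma\wedge\delta$ for a primed one, and

$$\begin{array}{c|cccc}&{\bf B},{\bf B}'&{\bf F},{\bf F}'&{\bf B}^{-1}&{\bf F}^{-1}\\ \hline w(\mu,n)&\left\langle{\mu+n\atop n}\right\rangle&\left\langle{\mu\atop n}\right\rangle&(-1)^n\left\langle{\mu+1\atop n}\right\rangle&(-1)^n\left\langle{\mu+n-1\atop n}\right\rangle\end{array} \tag{4.5}$$

The symbol $\left\langle{x\atop n}\right\rangle$ means $q^{-n(x-n)/2}(q^{x-n+1})_n/(q)_n$. For $x\ge0$ it is a power of $q$ times ${x\brack n}$.

A word with charges $\delta_1,\dots,\delta_t$, read from the left, thus sends 1 to the quasi-particle sum

$$\sum_{n_1,\dots,n_t}Y^{\sum n_i\delta_i}\prod_iw_i(\mu_i,n_i),\qquad\mu_i=\pm\,\delta_i\wedge\sum_{j>i}n_j\delta_j, \tag{4.6}$$

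with the minus sign for primed letters.

A nonnegative integer matrix $g$ of determinant $\pm1$ acts by $gY^\gamma=Y^{g\gamma}$. By (4.5), moving $g$ to the right through a letter changes its charge to $g\delta$. If $\det g=-1$ it also exchanges primed and unprimed letters. We write $\sigma(N,M)=(N,M+N)$.

For charges with $e\wedge f=2$ define

$${\bf P}_{e,f}=({\bf B}_e{\bf B}_{e+f}{\bf B}_{e+2f}\cdots){\bf B}'_f,\qquad{\bf T}={\bf F}_{10}{\bf P}_{20,01},\qquad{\bf S}={\bf B}_{10}{\bf P}_{21,01}. \tag{4.7}$$

In appendix A we show that, for integers $a,b\ge0$,

$$\begin{aligned}{\bf P}_{e,f}Y^{ae+bf}&=\sum_{L,M}q^{ab-LM}{\cal B}(L,M,a,b)\,Y^{Le+Mf},\\{\bf T}Y^{(a,b)}&=q^{ab/2}\sum_{N,M}{\cal T}(N,M,a,b)\,z^Nv^M,\\{\bf S}Y^{(a,b)}&=q^{ab/2}\sum_{N,M}{\cal S}(N,M,a,b)\,z^Nv^M.\end{aligned} \tag{4.8}$$

In the last line the terms with $b\le M<a-b$ are excepted. There are no such terms if $a\le2b$.

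We next derive the operator identities

$${\bf P}_{e,f}={\bf B}_e{\bf P}_{e+f,f}={\bf B}'_f{\bf P}_{e,e+f}, \tag{4.9}$$

$${\bf T}={\bf B}'_{01}{\bf F}_{10}{\bf P}_{20,11},\qquad{\bf S}={\bf B}'_{01}{\bf F}'_{11}{\bf P}_{10,22}. \tag{4.10}$$

Since ${\cal B}(L,M,a,b)={\cal B}(M,L,b,a)$, the first line of (4.8) also holds for the mirror word $({\bf B}'_f{\bf B}'_{f+e}\cdots){\bf B}_e$. By rigidity this word equals ${\bf P}_{e,f}$. This gives (4.9), which is the Burge transform [17].

For (4.10), note that ${\bf B}'_{01}z^Lv^i=\sum_M{L+M-i\brack L}z^Lv^M$. With $g(N,M)=(N+M,M)$ and $g'(N,M)=(N+M,N)$, equations (4.1) and (4.2) read

$${\bf T}gY^{(a,b)}={\bf B}'_{01}g{\bf T}Y^{(a,b)},\qquad{\bf S}g'Y^{(b,a)}={\bf B}'_{01}g'{\bf T}Y^{(b,a)}.$$

Move $g$ and $g'$ to the right, and apply rigidity with $(a,b)=(0,0),(0,1),(1,1)$.

### 4.3. Proof of the chain

The central identity, proven in appendix B, is

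$$F_{10}B_{21}B_{22}B_{11}^{-1}=B_{31}B_{42}B_{53}B_{64}F_{32}B_{43}B_{22}\,R,\qquad R=B_{11}^{-1}F_{10}. \tag{4.11}$$

It moves $F_{10}$ to the right of the one alternating factor, where the signs will cancel.

Say that $\Phi=\sum\Phi(N,M)z^Nv^M$ has limit $\varphi=\sum\varphi_Nz^N$ if $\Phi(N,M)\to\varphi_N$ as $M\to\infty$. Let $z$ and $v$ act on series in $z$ by multiplication and by $v\cdot z^K=q^Kz^K$. If $\Phi$ has limit $\varphi$, we have two rules.

- The limit of $\sigma\Phi$ is $\Gamma\varphi$, where $\Gamma z^K=q^{K^2/2}z^K$.
- If $U$ is $B_\delta^{\pm1}$ or $F_\delta^{\pm1}$ and $\delta$ has positive first entry, the limit of $\hat U\Phi$ is $U\cdot\varphi$. Indeed, for each $N$ only boundedly many $n$ occur in (4.5), and $\mu\to\infty$.

The definitions (4.7) give

$${\bf T}\sigma={\bf B}_{20}{\bf F}_{10}{\bf B}_{21}{\bf B}_{22}{\bf B}_{11}^{-1}\sigma{\bf S},\qquad{\bf S}\sigma={\bf B}_{10}{\bf B}_{21}{\bf F}_{11}^{-1}\sigma{\bf T}.$$

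Put $t_a=\sum_Nz^NT_0(N,a)/(q)_N$ and $s_a=\sum_Nz^N\binom Na_2/(q)_N$. Applying both identities to $Y^{(a,0)}$, taking limits and using (4.11), we find

$$q^{a^2/2}t_a=B_{20}B_{31}B_{42}B_{53}B_{64}F_{32}B_{43}B_{22}\,R\cdot\Gamma s_a,\qquad q^{a^2/2}s_a=B_{10}B_{21}F_{11}^{-1}\cdot\Gamma t_a. \tag{4.12}$$

The signs now disappear by the $q$-binomial theorem:

$$R\cdot z^K=\sum_Aq^{A^2/2}z^{K+A}\sum_{k=0}^A{(-1)^kq^{\binom k2+kK}\over(q)_k(q)_{A-k}}=\sum_Aq^{A^2/2}{(q^K)_A\over(q)_A}z^{K+A},$$

$$\begin{aligned}B_{10}B_{21}F_{11}^{-1}\cdot z^K&=\sum_{n,A}{q^{n(n+K)}\over(q)_n}z^{K+2n+A}\sum_{k=0}^A{(-1)^kq^{\binom k2+k(K+n+1)}\over(q)_k(q)_{A-k}}\\&=\sum_{n,A}{q^{n(n+K)}\over(q)_n}{K+n+A\brack A}z^{K+2n+A}.\end{aligned}$$

The second formula gives (2.5).

Finally, a product of factors $B$ and $F$ with charges $(N_i,M_i)$ sends $z^K$ to

$$\sum_{\bf n}{q^{\frac12{\bf n}G{\bf n}+K\sum M_in_i}\over(q)_{\bf n}}z^{K+\sum N_in_i},\qquad G_{ij}=G_{ji}=M_iN_j+\delta_{i,j}\epsilon_i\quad(i\le j), \tag{4.13}$$

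where $\epsilon_i$ is 1 for $F$ and 0 for $B$. Assign the eight factors before $R$ in (4.12) to the nodes $1,2,3,4,5,8,6,7$. Their charges are then $(\kappa_i,\lambda_i)$, and multiplication by the Cartan matrix shows that $G_{ij}+\kappa_i\kappa_j=2(C_{E_8}^{-1})_{ij}$. This gives (2.4) and completes the proof.

## 5. Generalizations

### 5.1. The characters of $M(p,p')$ for $3\le p<p'$

Put

$$d=\lfloor2p'/p\rfloor-1,\qquad u=(p,\,2p'-(d+1)p).$$

We build a word ${\bf W}$ by Euclid's algorithm.

- For even $d$, begin with the letter ${\bf F}_{10}$ and $(e,f)=((2,0),(1,1))$.
- For odd $d$, begin with the letter ${\bf F}'_{11}$ and $(e,f)=((1,0),(2,2))$.

In both cases $e,f$ is a basis of the lattice $\Lambda=\{(k,2l-(d+1)k):k,l\in\mathbb Z\}$, and $u$ is primitive in $\Lambda$. Since $p\ge3$, the number $2p'/p$ is not an integer. Hence $u=xe+yf$ with $x,y$ positive and coprime. Now repeat the following until $x=y=1$.

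- If $x>y$, append ${\bf B}'_f$ and replace $(f,x)$ by $(e+f,x-y)$.
- If $x<y$, append ${\bf B}_e$ and replace $(e,y)$ by $(e+f,y-x)$.

Each letter has its charge on the boundary of a cone containing all later charges. It lies on the lower side if the letter is unprimed and on the upper side if it is primed. So all $\mu_i\ge0$ in (4.6), and

$${\bf W}\,1=\sum_{K,M}W(K,M)z^Kv^M \tag{5.1}$$

is a manifestly positive sum of products of $q$-binomials, supported on $M\le K$. Define

$$\beta^0_K={1\over(q)_K}\sum_MW(K,M).$$

When the algorithm stops we have $e+f=u$ and $e\wedge u=2$, and the first entry of $e$ lies strictly between 0 and $p$. These conditions determine $e\in\Lambda$, so $e=(r,2s-(d+1)r)$. With the final $e$ and $f$ put

$$\Theta=\sum_{j\in\mathbb Z}q^jY^{|j|u}-\sum_{j\ge0}\big(Y^{e+ju}+Y^{f+ju}\big). \tag{5.2}$$

By (4.8), identity (4.4) says that ${\bf P}_{e,f}\Theta=1$. Each step of the algorithm is an application of (4.9). Hence (4.10) gives

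$${\bf B}'_{01}{\bf W}\,1=\begin{cases}{\bf T}\Theta&d\text{ even},\\{\bf S}\Theta&d\text{ odd}.\end{cases} \tag{5.3}$$

The limit of the left side is $\sum_K\beta^0_Kz^K$. Thus $\beta^0$ belongs to a $T$-pair for even $d$ and to a round pair for odd $d$. Each term $cY^{(a,b)}$ of $\Theta$ contributes $cq^{ab/2}$ to $\alpha_a$.

Take $d$ steps of the chain and apply (2.3). This changes $ab/2$ into $a(b+(d+1)a)/2$. The new exponent is $pp'j^2$ for $(a,b)=\pm ju$, and $(pj+r)(p'j+s)$ for $(a,b)=\pm(e+ju)$. Comparison with (1.1) proves our main result.

**Fermionic characters for $\phi_{1,2}$.** *For all coprime $3\le p<p'$,*

$$\chi^{(p,p')}_{r,s}=\sum_Nq^{N^2/2}\beta_N,\qquad\beta=\underbrace{{\cal E}\,{\cal O}\,{\cal E}\,{\cal O}\cdots}_{d\text{ factors}}\ \beta^0. \tag{5.4}$$

For $p'=p+1$ we have $d=1$, $u=(p,2)$ and ${\bf W}={\bf F}'_{11}{\bf B}'_{22}{\bf B}'_{32}\cdots{\bf B}'_{p-2,2}$. Collecting the powers of $q$ in (4.6) gives $\sum_MW(K,M)=Z_p(K)$. This proves (3.1).

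### 5.2. The polynomials

Put $\Phi={\bf T}\sigma^d\Theta$, $P=2p'-p$ and $Q=2s-r$. By (4.8), the coefficients of $\Phi$ are

$$\Phi(N,M)=\sum_{j\in\mathbb Z}\Big(q^{j(pPj+2)/2}{\cal T}(N,M,pj,Pj)-q^{(pj+r)(Pj+Q)/2}{\cal T}(N,M,pj+r,Pj+Q)\Big).$$

By (4.3) and sec. 5.1,

$$X(L,p,p')=\sum_Nq^{N^2/2}\Phi(N,L-N),\qquad\lim_{M\to\infty}\Phi(N,M)=\beta_N. \tag{5.5}$$

So (5.4) is the limit of the $\phi_{1,2}$ polynomial term by term in $N$. This is the sense in which it belongs to this perturbation.

Now let

$${\bf H}=\begin{cases}{\bf F}_{10}{\bf B}_{20}{\bf B}_{21}\cdots{\bf B}_{2,2d-1}{\bf F}_{1,d}^{-1}&d\text{ even},\\{\bf F}_{10}{\bf B}_{20}{\bf B}_{21}\cdots{\bf B}_{2,2d}{\bf B}_{1,d}^{-1}&d\text{ odd}.\end{cases}$$

By (4.7), ${\bf T}\sigma^d$ equals ${\bf H}\sigma^d{\bf T}$ for even $d$ and ${\bf H}\sigma^d{\bf S}$ for odd $d$. Write ${\bf W}^{(d)}$ for ${\bf W}$ with $\sigma^d$ applied to each charge. Then (5.3) gives

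$$\Phi={\bf H}\,{\bf B}'_{01}{\bf W}^{(d)}\,1. \tag{5.6}$$

Inserting (4.6) into (5.5), we obtain the following.

**Polynomials for $\phi_{1,2}$.** *If $(N_i,M_i)$ are the charges of the word in (5.6), then*

$$X(L,p,p')=\sum_{\sum(N_i+M_i)n_i=L}q^{\frac L2\sum N_in_i}\prod_iw_i(\mu_i,n_i). \tag{5.7}$$

The slopes of the charges of ${\bf H}$ increase weakly to $d$, and all later slopes are at least $d$. So every $\mu_i$ is nonnegative, and the only sign comes from the last letter of ${\bf H}$.

The proof also applies when $p'<p<2p'$. Then $d=0$ and ${\bf H}=1$, and (5.7) is a positive form of the $\phi_{2,1}$ polynomial of $M(p',p)$ studied in [4,7].

## 6. The models $M(3,4)$ and $M(4,5)$

Label $E_7$ with nodes $1,\dots,6$ in a row and node 7 attached to node 4. Label $D_6$ with nodes $1,\dots,5$ in a row and node 6 attached to node 4. For $M(3,4)$ put $C=C_{E_7}$ and $k=1$. For $M(4,5)$ put $C=C_{D_6}$ and $k=5$. We prove the first two conjectures of [12].

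**Doubly bounded identities.** *In these two cases, with ${\bf m}=2C^{-1}(M{\bf e}_k-{\bf n})$,*

$$\Phi(L,M)={\sum_{\bf n}}'q^{{\bf n}C^{-1}{\bf n}}{\frac12(L+M+m_k)\brack2M}\prod_i{m_i+n_i\brack n_i}. \tag{6.1}$$

*The prime means that $L+M+m_k$ is even and, for $D_6$, that $n_1+n_3+n_6$ is even.*

Let $\Omega=\sum_Mv^M$. By (4.5), both ${\bf F}_{10}\Omega$ and ${\bf B}_{11}\Omega$ equal $\sum\left\langle{M\atop n}\right\rangle Y^{(n,M)}$. Hence $\hat R\Omega=\Omega$.

For $M(3,4)$ we have ${\bf W}^{(1)}={\bf F}'_{12}$, so ${\bf B}'_{01}{\bf W}^{(1)}1=\Omega$. Equations (5.6) and (4.11) give

$$\Phi={\bf B}_{20}\cdot{\bf B}_{31}{\bf B}_{42}{\bf B}_{53}{\bf B}_{64}{\bf F}_{32}{\bf B}_{43}{\bf B}_{22}\,\Omega. \tag{6.2}$$

For $M(4,5)$ we have ${\bf W}^{(1)}={\bf F}'_{12}{\bf B}'_{24}$. Let a superscript $\varepsilon=\pm1$ indicate that $y$ is replaced by $\varepsilon y$. Then

$${\bf B}'_{01}{\bf W}^{(1)}1=\sum_{l\ \rm even}\sum_n\left\langle{l+n\atop n}\right\rangle Y^{(l,2l+n)}=\tfrac12\sum_\varepsilon{\bf F}_{11}^{\varepsilon}\,\Omega.$$

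In appendix B we prove

$$F_{10}B_{21}B_{22}B_{11}^{-1}F_{11}^{\varepsilon}=B_{31}B_{42}F^{\varepsilon}_{21}B^{\varepsilon}_{32}B_{22}F^{\varepsilon}_{11}\,R. \tag{6.3}$$

Therefore

$$\Phi=\tfrac12\sum_\varepsilon{\bf B}_{20}\cdot{\bf B}_{31}{\bf B}_{42}{\bf F}^{\varepsilon}_{21}{\bf B}^{\varepsilon}_{32}{\bf B}_{22}{\bf F}^{\varepsilon}_{11}\,\Omega. \tag{6.4}$$

It remains to identify the $(m,n)$ systems. Omit ${\bf B}_{20}$ for the moment, and consider a term of total charge

$$(N,M)=n_0(0,1)+\sum_in_i(N_i,M_i).$$

Its binomials are $\left\langle{m_i+n_i\atop n_i}\right\rangle$ with $m_i=\mu_i-\epsilon_in_i$. Eliminating $n_0$ gives

$$m_i=N_iM-(G{\bf n})_i,$$

with $G$ as in (4.13). The power of $q$ that multiplies $z^Nv^M\prod_i{m_i+n_i\brack n_i}$ is $\frac12(NM-{\bf m}\cdot{\bf n})=\frac12{\bf n}G{\bf n}$.

The slopes increase weakly along both words, so $n_0\ge0$ implies that all $\mu_i\ge0$. If $n_0<0$, the $m_i$ of the last letter is negative and the term vanishes in (6.1). The ranges of summation therefore agree.

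Assign the letters of (6.2) to the nodes $1,2,3,4,7,5,6$ of $E_7$, and those of (6.4) to the nodes $5,4,6,3,2,1$ of $D_6$. In both cases one checks that $CG=2$. The average over $\varepsilon$ imposes the parity condition for $D_6$. Since $m_k=3M-N$, the letter ${\bf B}_{20}$ supplies the factor

$${2M+\frac12(L-N)\brack2M}={\frac12(L+M+m_k)\brack2M}.$$

This proves (6.1).

Substitution into (5.5) adds the node of ${\bf B}_{20}$ and replaces $G_{ij}$ by $G_{ij}+N_iN_j$. For $M(3,4)$ this reproves the $E_8$ identity of [10]. For $M(4,5)$, rename node 6 of $D_6$ as 7 and call the new node 6. We obtain

$$X(L,4,5)=\sum_{n_1+n_3+n_7\ \rm even}q^{{\bf n}C_{E_7}^{-1}{\bf n}}\prod_{i=1}^7{m_i+n_i\brack n_i},\qquad{\bf m}=C_{E_7}^{-1}(L{\bf e}_6-2{\bf n}). \tag{6.5}$$

This is the $E_7$ conjecture of [11]. Its limit $L\to\infty$ was conjectured in [2] and is a level-two case of the parafermionic character formulas proven in [18].

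## 7. Discussion

Together with [3,4,7], equation (5.4) gives the lowest character of each model with $p\ge3$ a fermionic representation for each of the four perturbations that is relevant. Moreover, Warnaar [12] derived two infinite series of polynomial identities from (6.1). These now hold unconditionally. They give $E_8$ and $E_7$ representations along the $\phi_{2,1}$ and $\phi_{1,5}$ chains that end in $M(3,4)$ and $M(4,5)$.

The restriction $p\ge3$ is necessary for a positive formula graded by $N$ as in (5.5). For $p=2$ the limit of $\Phi(1,M)$ is

$${q^{1/2}-q^{(p'-2)/2}-q^{p'/2}\over1-q},$$

which has negative coefficients.

Three questions remain open.

- For general $(p,p')$ we have removed the sign in (5.7) only in the limit $L\to\infty$. A manifestly positive fermionic sum at finite $L$ is obtained here only in the two cases of sec. 6.
- We have not proven the third conjecture of [12], or the $E_6$ identity that it implies.
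- We have not related the quadratic form in (3.2) to the TBA equations of [13,14], and we do not claim that its variables are the physical particles when $p>3$.

## Appendix A. Proof of (4.8)

Fix $a,b\ge0$. For integers $I,J$ put

$$c(I,J,k)={(q^{I+1})_k\over(q)_k}{J+k+a\brack k+a}.$$

Heine's transformation [19, (III.3)] gives

$${}_2\phi_1(q^{I+1},q^{J+a+1};q^{a+1};q,x)={(q^{I+J+1}x)_\infty\over(x)_\infty}\,{}_2\phi_1(q^{a-I},q^{-J};q^{a+1};q,q^{I+J+1}x).$$

For $J\ge0$, multiply by ${J+a\brack a}$ and take the coefficient of $x^k$:

$$c(I,J,k)=\sum_{i=0}^kq^{i(i+a)}{(q^{I+J+1})_{k-i}\over(q)_{k-i}}\,c(I-a-i,J-i,i). \tag{A.1}$$

For $J<0$ both sides vanish. Now define

$$P_h=q^{ab/2}\sum_{k,M}q^{hk(k+a)}\,c\big(M+b-h(k+a),\,M-b-hk,\,k\big)\,z^{a+2k}v^M.$$

We claim that $P_h={\bf B}_{2,h}P_{h+1}$. Let $I,J$ be the first two arguments of $c$ in the term $(k,M)$ of $P_h$. The terms of $P_{h+1}$ that contribute to it are $(i,M-h(k-i))$. They have arguments $I-a-i$ and $J-i$, and $\mu=I+J$. Reordering $(Y^{(2,h)})^{k-i}z^{a+2i}$ produces $q^{hk(k+a)-hi(i+a)}$. So the claim is exactly (A.1).

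Terms of $P_h$ with $k\ge1$ have $M\ge h$. As $h\to\infty$ only $k=0$ survives, and $P_h$ tends to ${\bf B}'_{01}Y^{(a,b)}$. Hence

$$P_h={\bf P}_{(2,h),(0,1)}Y^{(a,b)}.$$

Now $c(M+b,M-b,k)={\cal B}(k+\frac a2,M,\frac a2,b)$. For $h=0$ and even $a$ this gives the first line of (4.8) with $e=(2,0)$ and $f=(0,1)$. The general case follows because the weights (4.5) depend only on the values of $\wedge$.

The letter ${\bf F}_{10}$ multiplies the coefficient of $v^M$ by $(-q^{1/2}z)_M$. Applied to $P_0$, it gives the second line.

The letter ${\bf B}_{10}$ divides the coefficient of $v^M$ by $(z)_{M+1}$. Applied to $P_1$, it gives the third line whenever $M-a+b\ge0$. For $M<b$ both sides vanish.

## Appendix B. Proof of (4.11) and (6.3)

Put $E(y)=1/(-q^{1/2}y)_\infty$. With $y=Y^\delta$ we have

$$F^{\varepsilon}_\delta=E(\varepsilon y)^{-1},\qquad B^{\varepsilon}_\delta=E(-\varepsilon q^{-1/2}y),\qquad B_{2\delta}=B_\delta\,E(q^{-1/2}y)E(y)E(-y). \tag{B.1}$$

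The pentagon identity of Faddeev and Kashaev [20] states that, for $\delta\wedge\gamma=1$ and scalars $t,t'$,

$$E(t'Y^\gamma)E(tY^\delta)=E(tY^\delta)\,E(tt'Y^{\delta+\gamma})\,E(t'Y^\gamma).$$

For scalars $t_1,t_2,t_3$ with product $t$, put

$$x=E(Y^{10}),\quad y_i=E(t_iY^{11}),\quad a_i=E(t_iY^{21}),\quad c_{ij}=E(t_it_jY^{32}),\quad g=E(tY^{53}),\quad h=E(tY^{43}).$$

Factors with parallel charges commute. The pentagon identity gives $x^{-1}B_{21}=B_{31}B_{21}x^{-1}$ and

$$x^{-1}y_i=a_iy_ix^{-1},\qquad y_ia_j=a_jc_{ij}y_i,\qquad y_1c_{23}=c_{23}hy_1,\qquad c_{12}a_3=a_3gc_{12}.$$

Therefore

$$x^{-1}B_{21}y_1y_2=B_{31}B_{21}\,a_1a_2\,c_{12}\,y_1y_2\,x^{-1}. \tag{B.2}$$

Multiply on the right by $y_3$, and use

$$c_{12}y_1y_2a_3=c_{12}a_3c_{13}y_1c_{23}y_2=a_3\,g\,c_{12}c_{13}c_{23}\,h\,y_1y_2.$$

The result is

$$x^{-1}B_{21}y_1y_2y_3=B_{31}B_{21}\,a_1a_2a_3\,g\,c_{12}c_{13}c_{23}\,h\,y_1y_2y_3\,x^{-1}. \tag{B.3}$$

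In (B.3) take $(t_1,t_2,t_3)=(q^{-1/2},1,-1)$. By (B.1),

$$y_1y_2y_3=B_{22}B_{11}^{-1},\quad B_{21}a_1a_2a_3=B_{42},\quad g=B_{53},\quad c_{12}c_{13}c_{23}=B_{64}F_{32},\quad h=B_{43}.$$

Since $x^{-1}=F_{10}$, this is (4.11).

In (B.2) take $(t_1,t_2)=(q^{-1/2},-\varepsilon)$. Then

$$y_1y_2=B_{22}F_{11}^{\varepsilon}B_{11}^{-1},\qquad B_{21}a_1a_2=B_{42}F_{21}^{\varepsilon},\qquad c_{12}=B_{32}^{\varepsilon}.$$

This is (6.3).

The reorderings behind (B.2) and (B.3) are specializations of the known dilogarithm identities for the quivers $A_3$ and $D_4$ [21]. The use of pentagon moves and cancelling pairs of variables to transform fermionic sums is also known; see [22], and [23] for recent applications of pentagon moves. The two-sided action in sec. 4.2 was suggested by the tetrahedron index of [24].
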